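# Variable Bandwidth Localization and the Local Density Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density approximation underlies most electronic structure calculations, but its known error bound rests on a partition of space at one fixed length scale. That bound contains the terms $\rho$ and $\rho^2$, which scale like neither the Coulomb nor the kinetic energy, and it needs pointwise control of the density. Lewin, Lieb and Seiringer conjectured that these terms can be replaced by $\rho^{4/3}$ and $\rho^{5/3}$, and suggested that the gradient terms $\int|\nabla\sqrt\rho|^2$ and $\int|\nabla\rho^{1/3}|^2$ should suffice. In this paper we prove both statements for the grand-canonical Levy–Lieb functional. Following the variable bandwidth kernels of Berry and Harlim, we take the localization length proportional to a negative power of a nearest neighbor estimate of the density. For $N$ electrons with a fixed density profile, we obtain a relative error of order $N^{-1/9}$, uniformly over all dilations of the profile. The previous rate was $N^{-1/12}$, at a fixed density scale.

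## 1. Introduction

The local density approximation has been used throughout physics and chemistry since the work of Kohn and Sham [8], but it was first justified mathematically by Lewin, Lieb and Seiringer [11]. Let $E(\rho)$ be the lowest energy of electrons with density $\rho$, with the Hartree term subtracted, and let $e$ be the energy per unit volume of the uniform electron gas. The estimate of [11] has the form

$$\Big|E(\rho)-\int e(\rho)\Big|\le \epsilon\int(\rho+\rho^2)+\frac{C(1+\epsilon)}{\epsilon}\int|\nabla\sqrt\rho|^2+\frac{C}{\epsilon^{4p-1}}\int|\nabla\rho^\theta|^p, \tag{1}$$

where $p>3$, $0<\theta<1$ and $2\le p\theta\le 1+p/2$. To our knowledge this is still the best available bound.

Three questions about (1) were raised in [11]. First, the authors conjectured that $\rho+\rho^2$ can be replaced by $\rho^{4/3}+\rho^{5/3}$. Second, they suggested that only $\int|\nabla\sqrt\rho|^2$ and $\int|\nabla\rho^{1/3}|^2$, the terms of the formal gradient expansion, should appear. Third, they asked for a better power of $\epsilon$.

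The first difficulty comes from using a single length scale. Cutting space into cells of size $\ell$ costs about $\rho/\ell$ per unit volume, which is too much where $\rho$ is small. Separating the cells by randomly placed gaps of width $\delta$ costs about $\delta^2\rho^2$, which is too much where $\rho$ is large. Berry and Harlim [2] met a similar obstruction for graph Laplacians, whose errors at fixed bandwidth are unbounded as the sampling density tends to zero. They removed it by taking the bandwidth to be a negative power of a density estimate built from nearest neighbor distances.

In this paper we apply that idea, with exponent $-1/3$, to the Coulomb problem. This settles the first two questions and improves the rate in the third. Three further ingredients are needed:

- an iterated Graf–Schenker inequality [6], stopped at a scale which depends on position;
- a comparison between smooth and sharp cutoffs, whose error is confined to the cutoff layer;
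- a trial state in which each gap is neutralized by nearby charge.

We keep the general scheme of [10, 11], including tetrahedral cells, averaging over translations, and the use of convexity to change a density. Neutralizing a boundary by an added layer is in the spirit of [12]. The radius of a ball of prescribed mass goes back to [15] in statistics, and it has been used for classical density functionals in [3, 7]. Boxes adapted to the density were used for the kinetic energy alone in [16]. A recent study of non-uniform gases with the same functional is [4].

Section 2 states the main result and discusses the error terms. Section 3 constructs the bandwidth function. Section 4 applies the result at high and low densities, and Section 5 lists what remains open. The proof is given in two appendices.

## 2. Main Result

We consider fermions in $\mathbb R^3$ with $q$ spin states. A *state* $\Gamma$ is a density matrix on Fock space which commutes with the particle number. We write $\rho$, $\rho^{(2)}$ and $\tau$ for its density, pair density and kinetic energy density, so that $\int\tau$ is the expectation of $\sum_j-\Delta_j$. By a *density* we mean a function $\rho\ge0$ with $\sqrt\rho\in H^1(\mathbb R^3)$. Define

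$$F(\rho)=\inf_{\Gamma\mapsto\rho}\Big\{\int\tau+\frac12\iint\frac{\rho^{(2)}(x,y)}{|x-y|}\Big\},\qquad D(g)=\frac12\iint\frac{g(x)g(y)}{|x-y|},\qquad E=F-D,$$

and abbreviate

$$\omega(t)=t^{4/3}+t^{5/3},\qquad W_U=\int_U|\nabla\sqrt\rho|^2,\qquad G_U=\int_U|\nabla\rho^{1/3}|^2 .$$

We omit $U$ when $U=\mathbb R^3$, and write $W(\sigma)$ when the density is $\sigma$.

We use three known results. Let $\eta$ be a smooth radial probability density of compact support with $\nabla\sqrt\eta\in L^2$. By [11, Theorem 1], the limit

$$e(c)=\lim_{n\to\infty}n^{-3}E\big(c\,1_{[0,n]^3}*\eta\big) \tag{2}$$

exists and does not depend on $\eta$. By [11, Corollaries 1 and 2],

$$-C\int\rho^{4/3}\le E(\rho)\le C\int\rho^{5/3}+CW. \tag{3}$$

By [13, Section 3.1], $e(0)=0$ and

$$|e(s)-e(t)|\le C\,(t^{1/3}+t^{2/3})(t-s)\quad\text{for }0\le s\le t. \tag{4}$$

In particular $|e|\le C\omega$. Our main result is the following.

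**Theorem 1.** *There is a constant $C$, depending only on $q$, such that for every $0<\epsilon\le1$ and every density $\rho$ with $\nabla\rho^{1/3}\in L^2(\mathbb R^3)$,*

$$\Big|E(\rho)-\int e(\rho)\Big|\le\epsilon\int\big(\rho^{4/3}+\rho^{5/3}\big)+\frac{C}{\epsilon^{4}}\int|\nabla\sqrt\rho|^2+\frac{C}{\epsilon^{5}}\int|\nabla\rho^{1/3}|^2. \tag{5}$$

The density may vanish, and it need not be bounded or continuous. Appendix A proves the estimate on a single cell. Appendix B derives the lower and the upper bound in (5) by letting the size of the cells vary.

Every term on the right of (5) scales like either the kinetic or the Coulomb energy. This has the following consequence.

**Corollary 1.** *Let $\sigma$ satisfy the hypotheses of Theorem 1, with $\int\sigma=1$, and let $\rho(x)=N\lambda^{-3}\sigma(x/\lambda)$. Then for all $N\ge1$ and all $\lambda>0$,*

$$\Big|E(\rho)-\int e(\rho)\Big|\le C_\sigma N^{-1/9}\int\big(\rho^{4/3}+\rho^{5/3}\big),$$

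*where $C_\sigma$ depends only on $\sigma$ and $q$.*

*Proof.* The ratios $W/\int\rho^{5/3}$ and $G/\int\rho^{4/3}$ are constant multiples of $N^{-2/3}$, independent of $\lambda$. Take $\epsilon=N^{-1/9}$ in (5). ∎

The three terms of (5) have different origins. The first is a surface error, since our cells are about $1/\epsilon$ interparticle distances wide. The second mostly pays for regions where the density changes by a large factor within $1/\epsilon^2$ interparticle distances. The third is dominated by the electrostatic cost of replacing $\rho$ by a constant inside one cell. The coefficient of $W$ is larger in (5) than in (1), so the two bounds are not comparable term by term.

## 3. Details of the bandwidth construction

From now on $0<\epsilon\le1/100$, and $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $q$. It suffices to prove (5) with $C\epsilon$ in the first term, since $\epsilon$ can be rescaled afterwards. We write $\rho(U)=\int_U\rho$.

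Let $U$ be a cube or one of the tetrahedra of Appendix A. Let $c$ be a median of $\rho$ on $U$, and put $u=\rho+c$. Then $c|U|\le2\rho(U)$. The Sobolev–Poincaré inequality is scale invariant in three dimensions, and it gives

$$\|\rho^{1/3}-c^{1/3}\|_{L^6(U)}^2\lesssim G_U,\qquad \|\sqrt\rho-\sqrt c\|_{L^6(U)}^2\lesssim W_U. \tag{6}$$

Since $|\rho-c|\lesssim|\rho^{1/3}-c^{1/3}|\,u^{2/3}$ and $|\rho-c|\lesssim|\sqrt\rho-\sqrt c|\,u^{1/2}$, Hölder's inequality yields

$$\int_U\frac{|\rho-c|^2}{u^{2/3}}\lesssim\rho(U)^{2/3}G_U,\qquad\int_U\frac{|\rho-c|^2}{u^{1/3}}\lesssim\rho(U)^{2/3}W_U. \tag{7}$$

On the whole space, the Hölder and Sobolev inequalities give $\int\omega(\rho)\lesssim N^{2/3}(W+G)$, where $N=\int\rho$. If $N\le\epsilon^{-6}$, Theorem 1 therefore follows from (3) and (4). We assume below that $N>\epsilon^{-6}$.

Define the nearest neighbor radius, the bandwidth and the density estimate by

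$$L(x)=\min\{r:\rho(B(x,r))\ge\epsilon^{-6}\},\qquad\delta(x)=\epsilon^2L(x),\qquad\rho_*(x)=\delta(x)^{-3}.$$

The function $L$ is $1$-Lipschitz, and $\inf L>0$ because $\rho$ is integrable. Since $\rho_*(x)$ is a constant times the mean of $\rho$ on $B(x,L(x))$, the Hardy–Littlewood maximal inequality gives

$$\int\omega(\rho_*)\lesssim\int\omega(\rho). \tag{8}$$

The *bandwidth cubes* are the maximal dyadic cubes $Q$ whose side $L_Q$ is at most $\frac14\inf_QL$. They partition $\mathbb R^3$. Maximality and the Lipschitz property give

$$4L_Q\le L\le12L_Q\ \text{ on }Q,\qquad\text{and hence}\qquad\rho(Q)\le\epsilon^{-6}.$$

Set $\delta_Q=\epsilon^2L_Q$ and $K=10^4$. We call $Q$ *good* if

$$\int_Q\rho^2\le(4K)^2\delta_Q^{-6}|Q|, \tag{9}$$

and *bad* otherwise.

The errors at a fixed bandwidth $\delta$ will be collected in the function

$$R_\delta=\epsilon\big(\omega(\rho)+\omega(\delta^{-3})\big)+\omega(\rho)1_{\{\rho>K\delta^{-3}\}}+\epsilon^{-3}|\nabla\sqrt\rho|^2+\epsilon^{-5}|\nabla\rho^{1/3}|^2 .$$

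Put $R(x)=R_{\delta(x)}(x)$, and note that

$$R_\delta(x)\lesssim R(x)\quad\text{whenever }\delta(x)/12\le\delta\le\delta(x). \tag{10}$$

**Lemma 1 (Error of the bandwidth function).** *We have*

$$\int R+\sum_{Q\ \mathrm{bad}}\int_Q\omega(\rho)\lesssim\epsilon\int\omega(\rho)+\epsilon^{-4}W+\epsilon^{-5}G .$$

*Proof.* A median $c$ of $\rho$ on a bandwidth cube $Q$ satisfies $c\le2\delta_Q^{-3}\le2\cdot12^3\rho_*$. Hence $\rho>K\rho_*$ implies $\rho>2c$, and (7) gives

$$\int_Q\omega(\rho)1_{\{\rho>K\rho_*\}}\lesssim\epsilon^{-4}(W_Q+G_Q).$$

Together with (8), this bounds $\int R$.

If $Q$ is bad, the $L^6$ means of $\rho^{1/3}$ and $\sqrt\rho$ on $Q$ exceed $4\delta_Q^{-1}$ and $4\delta_Q^{-3/2}$ respectively. Since $c\le2\delta_Q^{-3}$, inequality (6) gives $G_Q\gtrsim\delta_Q^{-2}L_Q$ and $W_Q\gtrsim\delta_Q^{-3}L_Q$. Thus $\omega(\delta_Q^{-3})|Q|\lesssim\epsilon^{-4}(W_Q+G_Q)$. This controls the part of $\int_Q\omega(\rho)$ where $\rho\le K\rho_*$, and the other part was bounded above. ∎

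## 4. Application to high and low densities

For $\lambda=N^{1/3}$, the density in Corollary 1 is slowly varying and of order one. The error is then $O(N^{8/9})$, whereas (1) gives $O(N^{11/12})$. At the atomic scale $\lambda=N^{-1/3}$, the right side of (1) is at least of order $N^{7/3}$ for every $\epsilon$, which is the size of the energy itself. Corollary 1 covers both regimes with one constant, and it also covers the dilute limit $\lambda\to\infty$.

Neither gradient term can be removed from (5). We have $F\ge W$, and $e(t)\le Ct^{5/3}-c_Dt^{4/3}$ with $c_D>0$ [13, Section 3.1]. For the densities of Corollary 1, now with any $N>0$, it follows that

$$E(\rho)-\int e(\rho)\ge\frac1{\lambda^{2}}\Big(NW(\sigma)-CN^{5/3}\!\int\sigma^{5/3}\Big)+\frac1\lambda\Big(c_DN^{4/3}\!\int\sigma^{4/3}-N^2D(\sigma)\Big).$$

Fix $\epsilon<c_D$ and take $N$ small. Letting $\lambda\to\infty$ shows that the term $G$ is needed, and letting $\lambda\to0$ shows that the term $W$ is needed.

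The theorem also applies to the exchange-correlation energy $E-F_0$, where $F_0(\rho)$ is the lowest kinetic energy at density $\rho$. With $c_{TF}=\frac35(6\pi^2/q)^{2/3}$, the results of [11, Theorem 3] and [17] give

$$\Big|F_0(\rho)-c_{TF}\int\rho^{5/3}\Big|\le\epsilon\int\rho^{5/3}+\frac C\epsilon W .$$

Therefore (5) remains true with $E-F_0$ in place of $E$ and $e(t)-c_{TF}t^{5/3}$ in place of $e(t)$.

## 5. Conclusion

When the localization length follows the local interparticle distance, the error of the local density approximation takes the form proposed in [11]. For a fixed profile, its relative size is then controlled by the number of electrons alone, whether the gas is dense or dilute.

We do not expect the powers of $\epsilon$ to be optimal. For slowly varying densities the expected remainder is of order $N^{1/3}$, and we do not reach it. We have treated only the grand-canonical functional, and we have not computed the constant in (5).

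## Appendix A. Error bounds for a fixed bandwidth

In this appendix we compare the energy of one cell with the integral of $e$. After collecting some properties of $E$ in A.1, we cut a state into cells in A.2 and assemble a state from cells in A.3. These two operations give the comparison for a uniform density in A.4, which we extend to general densities in A.5.

Let $\Delta$ be the simplex $\{0<x_1<x_2<x_3<1\}$, translated so that its barycenter is the origin. Its diameter is $\sqrt3$, and six congruent copies tile the unit cube. A *tile of size $\ell$* is a set $T=z+O\ell\Delta$ with $z\in\mathbb R^3$ and $O\in O(3)$. We average over tiles by

$$\langle\Psi(T)\rangle_\ell=\frac1{|\ell\Delta|}\int_{O(3)}\int_{\mathbb R^3}\Psi(z+O\ell\Delta)\,dz\,dO,$$

where $dO$ is the Haar probability measure. Thus $\langle1_T(x)\rangle_\ell=1$ for every $x$.

Let $d_T$ be four times the smallest barycentric coordinate on $T$. Then $\{d_T>t\}$ is the copy of $T$ scaled by $1-t$ about its barycenter. The bandwidth $\delta$ and the tile size are related by $\ell=\delta/\epsilon$. Define the cutoff

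$$\chi_T=\min\{1,(d_T/\epsilon-2)_+\},\qquad\varphi_T=\chi_T^2,$$

extended by zero outside $T$. The gradient of $\chi_T$ is $O(1/\delta)$ and is supported in the layer $Y_T=\{0<\varphi_T<1\}$. We have

$$\langle1_{Y_T}(x)\rangle_\ell\lesssim\epsilon,\qquad\kappa:=\langle\varphi_T(x)\rangle_\ell=|T|^{-1}\int\varphi_T\in[1-9\epsilon,1].$$

### A.1. Properties of the functional

The functional $F$ is convex and lower semicontinuous on $L^1$ [13, Section 2.3]. If $\rho$ is the mean of a random density $\tilde\rho$, Jensen's inequality therefore gives

$$E(\rho)\le\mathbb E\,E(\tilde\rho)+\mathbb E\,D(\tilde\rho-\rho). \tag{A.1}$$

If two densities satisfy $\rho_1\rho_2=0$, we may take the antisymmetrized product of two states with these densities. The two parts interact only through the Hartree term, so

$$E(\rho_1+\rho_2)\le E(\rho_1)+E(\rho_2). \tag{A.2}$$

Let $\Gamma$ have one-body density matrix $\gamma$, and let $0\le\chi\le1$ be measurable. There is a localized state $\Gamma_\chi$ with one-body density matrix $\chi\gamma\chi$ and pair density $\chi(x)^2\chi(y)^2\rho^{(2)}(x,y)$; see [9]. If $\chi\sqrt\rho\in H^1$, its kinetic energy is at most

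$$\int\chi^2\big(\tau-|\nabla\sqrt\rho|^2\big)+W(\chi^2\rho). \tag{A.3}$$

To see this, write $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$. When $\chi\in H^1_{\rm loc}$, the product rule gives equality. In general, apply this to $\chi_\nu=\chi\sqrt\rho/(\sqrt\rho+\nu)$. As $\nu\to0$, dominated convergence gives $\chi_\nu\psi_j\to\chi\psi_j$ in $L^2$ and $\chi_\nu\sqrt\rho\to\chi\sqrt\rho$ in $H^1$. Then (A.3) follows by lower semicontinuity.

Localization decreases the Coulomb energy, and $\tau\ge|\nabla\sqrt\rho|^2$. Hence for any two densities,

$$\sigma\le\rho\quad\Longrightarrow\quad F(\sigma)\le F(\rho)+W(\sigma). \tag{A.4}$$

### A.2. Cutting a state into cells

Fix a state of finite energy. For a bounded kernel $b$ and a Borel set $A$, put

$$X_b=\frac12\iint b(x,y)\frac{\rho^{(2)}(x,y)-\rho(x)\rho(y)}{|x-y|},\qquad X(A)=X_{1_A\otimes1_A},\qquad\mathcal E(A)=\int_A\tau+X(A).$$

If $k\ge0$ is a bounded positive definite kernel, then

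$$\iint k\,(\rho^{(2)}-\rho\otimes\rho)\ge-\int k(x,x)\rho(x)\,dx. \tag{A.5}$$

This follows by applying the quadratic form $k$ to the empirical measure of the particles minus $\rho$, and taking the expectation.

**Lemma 2 (Smooth and sharp cutoffs).** *We have $X(A)\ge-C\int_A\rho^{4/3}$. If $0\le\varphi\le1$ and $Y=\{0<\varphi<1\}$, then*

$$\int_0^1X(\{\varphi>t\})\,dt\ge X_{\varphi\otimes\varphi}-C\int_Y\rho^{4/3}.$$

*Proof.* The first claim is the Lieb–Oxford inequality, and we adapt its proof from [14]. Let $b$ be positive definite with $0\le b\le1_Y\otimes1_Y$. For a ball $B$, the inequality (A.5) and the positivity of $\rho^{(2)}$ give

$$\iint_{B\times B}b\,(\rho^{(2)}-\rho\otimes\rho)\ge-\min\{\rho(B\cap Y),\rho(B\cap Y)^2\}.$$

Insert this in the formula of [5],

$$\frac1{|x-y|}=\frac1\pi\int_0^\infty\!\!\int1_{B(z,r)}(x)1_{B(z,r)}(y)\,dz\,\frac{dr}{r^5}.$$

If $M$ is the maximal function of $\rho1_Y$, we find

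$$-X_b\lesssim\int\!\!\int_0^\infty\min\{r^3M(z),r^6M(z)^2\}\frac{dr}{r^5}\,dz\lesssim\int M^{4/3}\lesssim\int_Y\rho^{4/3}.$$

For the first claim take $Y=A$ and $b=1_A\otimes1_A$. For the second take

$$b(x,y)=\min\{\varphi(x),\varphi(y)\}-\varphi(x)\varphi(y)=\int_0^1\big(1_{\varphi(x)>t}-\varphi(x)\big)\big(1_{\varphi(y)>t}-\varphi(y)\big)\,dt .$$

This kernel is nonnegative and positive definite, and it vanishes outside $Y\times Y$. Moreover $X_b=\int_0^1X(\{\varphi>t\})\,dt-X_{\varphi\otimes\varphi}$. ∎

The Graf–Schenker inequality [6] states that for every $r>0$,

$$X(A)\ge\langle X(A\cap T)\rangle_r-C\rho(A)/r. \tag{A.6}$$

We recall the reason. The intersection of $\Delta$ with a translate is a homothetic simplex. Therefore $h(x-y)=\langle1_T(x)1_T(y)\rangle_r$ is an average of functions $(1-a|x-y|)_+^3$ with $a\lesssim1/r$. It follows that $(1-h(x))/|x|$ is an average of the functions $\int_0^a3(1-s|x|)_+^2\,ds$. These are positive definite on $\mathbb R^3$ by [1], and they are at most $C/r$. Now apply (A.5).

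The kinetic term is additive, so (A.6) also holds with $\mathcal E$ in place of $X$.

**Lemma 3 (Cutting).** *Let $A^\ell=\{x\in A:\operatorname{dist}(x,A^c)\le2\ell\}$. Then*

$$\mathcal E(A)\ge\big\langle1_{T\subset A}E(\varphi_T\rho)\big\rangle_\ell-C\int_A\Big(\epsilon\rho^{4/3}+\epsilon\rho\,(\delta^{-1}+\delta^{-2})+|\nabla\sqrt\rho|^2\Big)-C\int_{A^\ell}\rho^{4/3}.$$

*Proof.* The set $\{\varphi_T>t\}$ is $T$ scaled by $s_t=1-\epsilon(2+\sqrt t)$, and $\int_0^1s_t^3\,dt=\kappa$. Apply (A.6) with $r=s_t\ell$, multiply by $s_t^3$, and integrate in $t$. Since $(1-\kappa)X(A)\ge-C\epsilon\int_A\rho^{4/3}$, we obtain

$$X(A)\ge\Big\langle\int_0^1X(A\cap\{\varphi_T>t\})\,dt\Big\rangle_\ell-C\epsilon\int_A\big(\rho^{4/3}+\rho/\delta\big).$$

If $T\not\subset A$, then $A\cap T\subset A^\ell$. By Lemma 2, these tiles contribute at least $-C\int_{A^\ell}\rho^{4/3}$.

If $T\subset A$, Lemma 2 bounds the inner integral below by $X_{\varphi_T\otimes\varphi_T}-C\int_{Y_T}\rho^{4/3}$. Using $\Gamma_{\chi_T}$ as a trial state, (A.3) gives

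$$E(\varphi_T\rho)\le X_{\varphi_T\otimes\varphi_T}+\int\varphi_T\big(\tau+|\nabla\sqrt\rho|^2\big)+C\delta^{-2}\rho(Y_T).$$

Average over $T\subset A$, using $\langle\varphi_T\rangle_\ell\le1$ and $\langle1_{Y_T}\rangle_\ell\lesssim\epsilon$. ∎

### A.3. Assembling a state from cells

For a cube $Q$ of side $L_Q$, let $Q'$ and $Q''$ be the concentric cubes of sides $(1-2\epsilon)L_Q$ and $(1-6\epsilon)L_Q$.

**Lemma 4 (Assembling).** *Consider finitely many disjoint cubes $Q$. Suppose each has a bandwidth $\delta_Q\le\epsilon^2L_Q$ for which (9) holds, and that $G_Q<\infty$. Put $\ell_Q=\delta_Q/\epsilon$. Then*

$$E(\rho)\le\sum_Q\big\langle1_{T\subset Q'}E(\varphi_T\rho)\big\rangle_{\ell_Q}+C\int_{\mathbb R^3\setminus\bigcup Q''}\rho^{5/3}+CW+C\sum_Q\Big(\epsilon\int_Q\big(\omega(\rho)+\omega(\delta_Q^{-3})\big)+\frac{L_Q^2}{\delta_Q^2}G_Q\Big).$$

*Proof.* We first construct a neutral gap. Let

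$$\vartheta(t)=a(2-t)_+^2+\min\{1,(t-2)_+\}^2,$$

where $0<a\lesssim1$ is determined by $\int_0^3(\vartheta(t)-1)(1-\epsilon t)^2\,dt=0$. The first summand puts the charge removed by the cutoff back into the gap.

Fix $Q$ and drop the subscript from $L_Q,\ell_Q,\delta_Q$. Tile space periodically by tiles of size $\ell$, and define $\theta=\vartheta(d_T/\epsilon)$ on each tile $T$. Then $\theta$ has mean $1$, and $\sqrt\theta$ is Lipschitz with constant $O(1/\delta)$. On a tile with barycenter $x_T$, set $s=1-d_T$ and

$$B(x)=(x-x_T)\,s^{-3}\int_0^sv^2\Big(\vartheta\Big(\frac{1-v}{\epsilon}\Big)-1\Big)dv .$$

The function $s$ is homogeneous of degree one in $x-x_T$, so $\operatorname{div}B=\theta-1$. The field $B$ vanishes where $d_T\ge3\epsilon$. By the choice of $a$ it also vanishes on $\partial T$. Thus $B$ is globally Lipschitz and $|B|\lesssim\delta$.

Now translate and rotate the tiling uniformly at random, independently for each cube. At every point,

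$$\mathbb E\theta=1,\qquad\mathbb E|B|^2\lesssim\epsilon\delta^2,\qquad\mathbb E|\nabla\sqrt\theta|^2\lesssim\epsilon\delta^{-2}.$$

Moreover, the expected sum of a quantity over the tiles equals its average $\langle\cdot\rangle_\ell$. Put

$$\zeta_Q=\sin^2\Big(\frac\pi2\min\Big\{1,\frac{\operatorname{dist}(x,Q^c)}{\epsilon L}\Big\}\Big),\qquad\Theta=1+\sum_Q\zeta_Q(\theta_Q-1).$$

Then $\mathbb E\Theta=1$. On $Q$ we have $\Theta=(1-\zeta_Q)+\zeta_Q\theta_Q$, which gives $\mathbb E|\nabla\sqrt\Theta|^2\lesssim\epsilon\delta^{-2}$.

Write $\Theta=\sum_Q\sum_{T\subset Q'}\varphi_T+\psi$. The summands have Lipschitz square roots, and their pairwise products vanish. By (A.1), (A.2) and independence,

$$E(\rho)\le\sum_Q\big\langle1_{T\subset Q'}E(\varphi_T\rho)\big\rangle_{\ell_Q}+\mathbb E\,E(\psi\rho)+\sum_Q\mathbb E\,D\big(\rho\zeta_Q(\theta_Q-1)\big).$$

The function $\psi$ is bounded, and $|\nabla\sqrt\psi|\le|\nabla\sqrt\Theta|$. Every tile meeting $Q''$ lies in $Q'$, so at a point of $Q''$ we have $\psi\ne0$ with probability $O(\epsilon)$. Hence (3) gives

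$$\mathbb E\,E(\psi\rho)\lesssim\int_{\mathbb R^3\setminus\bigcup Q''}\rho^{5/3}+W+\epsilon\sum_Q\int_Q\big(\rho^{5/3}+\rho\,\delta_Q^{-2}\big).$$

This is of the required form, since $\rho\delta_Q^{-2}\le\rho^{5/3}+\delta_Q^{-5}$.

It remains to bound the Hartree term of each cube. We have

$$\rho\zeta(\theta-1)=\operatorname{div}(\rho\zeta B)-\zeta B\cdot\nabla\rho-\rho B\cdot\nabla\zeta .$$

Since $D$ is a nonnegative quadratic form, we may treat the three terms separately.

For the first term, $D(\operatorname{div}V)\le2\pi\|V\|_2^2$ and (9) give an expected value $\lesssim\epsilon\delta^2\int_Q\rho^2\lesssim\epsilon\delta^{-4}|Q|$.

For the second term we use $D(g)\lesssim\|g\|_{6/5}^2$ and $\nabla\rho=3\rho^{2/3}\nabla\rho^{1/3}$. This gives the bound

$$C\delta^2\Big(\int_Q\rho^2\Big)^{2/3}G_Q\lesssim(L/\delta)^2G_Q .$$

The third term is supported in $S=Q\setminus Q'$, and $\sup_x\int_S|x-y|^{-1}dy\lesssim\epsilon L^2$. By the Schur test, its expected Hartree energy is at most

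$$C\epsilon L^2\cdot(\epsilon L)^{-2}\cdot\epsilon\delta^2\int_S\rho^2=C\delta^2\int_S\rho^2 .$$

Let $c$ be a median of $\rho$ on $Q$, so that $c\lesssim\delta^{-3}$ by (9). Hölder's inequality, (6) and (9) give

$$\int_Q|\rho-c|^2\lesssim G_Q\Big(\int_Q(\rho+c)^2\Big)^{2/3}\lesssim\delta^{-4}L^2G_Q .$$

Since $|S|\lesssim\epsilon|Q|$, we conclude that $\delta^2\int_S\rho^2\lesssim\epsilon\delta^{-4}|Q|+(L/\delta)^2G_Q$. ∎

### A.4. One cell with uniform density

**Lemma 5.** *If $T$ has size $\ell=\delta/\epsilon$ and $0\le c\le4K\delta^{-3}$, then*

$$\Big|E(c\varphi_T)-e(c)\int\varphi_T\Big|\lesssim\epsilon\,\omega(\delta^{-3})|T| .$$

*Proof.* The number $\bar e=E(c\varphi_T)/|T|$ does not depend on the position of $T$, and $|\bar e|\lesssim\omega(\delta^{-3})$ by (3). Let $\rho_n$ be the density in (2). It equals $c$ on a cube $Q_n$ of side $n-O(1)$. Also $W(\rho_n)=O(n^2)$, because $|\nabla\sqrt{\rho_n}|^2\le c\int|\nabla\sqrt\eta|^2$ and the gradient vanishes away from the boundary. Here the $O(\cdot)$ terms may depend on $c,\delta,\epsilon$.

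Apply Lemma 3 with $A=\mathbb R^3$ to any state of density $\rho_n$. By (3), the tiles not contained in $Q_n$ contribute at least $-O(n^2)$. Dividing by $n^3$ and using (2), we get $e(c)\ge\bar e-C\epsilon\omega(\delta^{-3})$.

Next apply Lemma 4 to the single cube $Q_n$, on which $G_{Q_n}=0$. Since $|T|\langle1_{T\subset Q_n'}\rangle_\ell$ lies between $|Q_n''|$ and $|Q_n'|$, we get $e(c)\le\bar e+C\epsilon\omega(\delta^{-3})$.

Finally, $\int\varphi_T=\kappa|T|$ and $(1-\kappa)|e(c)|\lesssim\epsilon\omega(\delta^{-3})$. ∎

### A.5. One cell with non-uniform density

**Lemma 6.** *For every tile $T$ of size $\ell=\delta/\epsilon$,*

$$\Big|E(\varphi_T\rho)-\int\varphi_T\,e(\rho)\Big|\lesssim\int_TR_\delta .$$

*Proof.* Write $\varphi=\varphi_T$. Suppose first that $\rho(T)>2K\delta^{-3}|T|$. By (3) and (4), the left side is at most a constant times

$$\int_T\omega(\rho)+W_T+\delta^{-2}\rho(T)\lesssim\int_T\omega(\rho)+W_T .$$

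At least half of the mass of $T$ lies in $\{\rho>K\delta^{-3}\}$. As $\omega(t)/t$ is increasing, so does at least half of $\int_T\omega(\rho)$. This proves the lemma in this case.

Now suppose that $\rho(T)\le2K\delta^{-3}|T|$. Let $c$ be a median of $\rho$ on $T$, and let $u=\rho+c$. Then $c\le4K\delta^{-3}$ and $\int_Tu\lesssim\epsilon^{-3}$. By (4), Young's inequality and (7),

$$\int_T|e(\rho)-e(c)|\lesssim\epsilon\int_T\omega(u)+\epsilon^{-3}(W_T+G_T)\lesssim\int_TR_\delta .$$

In view of Lemma 5, it suffices to show that

$$E(\varphi\rho_2)\le E(\varphi\rho_1)+C\int_TR_\delta\quad\text{for }(\rho_1,\rho_2)=(\rho,c)\text{ and }(\rho_1,\rho_2)=(c,\rho). \tag{A.7}$$

We pass from $\rho_1$ to $\rho_2$ through $\sigma=\min\{\rho_1,(1+\epsilon)\rho_2\}$. In both cases $\sigma\le2c$ and $|\sigma-\rho_i|\le|\rho-c|$ for $i=1,2$. Hölder's inequality and (6) therefore give

$$D\big(\varphi(\sigma-\rho_i)\big)\lesssim\|\rho-c\|_{L^{6/5}(T)}^2\lesssim\Big(\int_Tu\Big)^{4/3}G_T\lesssim\epsilon^{-4}G_T. \tag{A.8}$$

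*Removing density.* By (A.4),

$$E(\varphi\sigma)\le E(\varphi\rho_1)+W(\varphi\sigma)+D(\varphi\rho_1)-D(\varphi\sigma),$$

and $W(\varphi\sigma)\lesssim W_T+\epsilon\delta^{-5}|T|$. The Coulomb potential of $\varphi\sigma$ is at most $Cc\ell^2\lesssim\epsilon^{-2}\delta^{-1}$. Hence

$$D(\varphi\rho_1)-D(\varphi\sigma)\lesssim\epsilon^{-2}\delta^{-1}\int_T(\rho_1-\sigma)+\epsilon^{-4}G_T .$$

Where $\rho_1>\sigma$, we have $\rho_1^{1/3}-\rho_2^{1/3}\gtrsim\epsilon\rho_1^{1/3}$. It follows that $\rho_1-\sigma\lesssim\epsilon^{-1}u^{1/3}(\rho^{1/3}-c^{1/3})^2$. Hölder's inequality and (6) give

$$\int_T(\rho_1-\sigma)\lesssim\epsilon^{-1}\Big(\int_Tu\Big)^{1/3}\ell\,G_T\lesssim\epsilon^{-3}\delta\,G_T .$$

Thus $E(\varphi\sigma)\le E(\varphi\rho_1)+C\int_TR_\delta$.

*Adding density.* Define $\rho_3$ by $\rho_2=(1-2\epsilon)\sigma+2\epsilon\rho_3$. Then

$$2\epsilon\rho_3=\max\{\rho_2-(1-2\epsilon)\rho_1,\ (\epsilon+2\epsilon^2)\rho_2\}\ge\epsilon\rho_2 .$$

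The first branch is active only where $\rho_1\le(1+\epsilon)\rho_2$. Therefore $\sqrt{2\epsilon\rho_3}$ is a function of $\sqrt\rho$ with Lipschitz constant $O(\epsilon^{-1/2})$. By (A.1),

$$E(\varphi\rho_2)\le(1-2\epsilon)E(\varphi\sigma)+2\epsilon E(\varphi\rho_3)+\frac{1-2\epsilon}{2\epsilon}D\big(\varphi(\rho_2-\sigma)\big).$$

The last term is $\lesssim\epsilon^{-5}G_T$ by (A.8), and $-2\epsilon E(\varphi\sigma)\lesssim\epsilon\delta^{-4}|T|$ by (3).

For the middle term we use (3), together with $\rho_3\lesssim c+|\rho-c|/\epsilon$ and $\rho_3\delta^{-2}\le\rho_3^{5/3}+\delta^{-5}$. This gives

$$\epsilon E(\varphi\rho_3)\lesssim\epsilon\delta^{-5}|T|+\epsilon^{-1}W_T+\epsilon^{-2/3}\int_T|\rho-c|^{5/3}.$$

By Young's inequality,

$$\epsilon^{-2/3}|\rho-c|^{5/3}\le\epsilon u^{5/3}+\epsilon^{-1}|\rho-c|^2u^{-1/3},$$

and by (7) the integral of the last term is $\lesssim\epsilon^{-3}W_T$. Thus $E(\varphi\rho_2)\le E(\varphi\sigma)+C\int_TR_\delta$, which proves (A.7). ∎

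## Appendix B. Error bounds for the variable bandwidth

We now combine the estimates of Appendix A with the bandwidth function of Section 3.

### B.1. The lower bound

Fix a state of finite energy with density $\rho$. For a Borel set $A$, define the boundary zone

$$Z(A)=\{x\in A:\operatorname{dist}(x,A^c)\le2\epsilon L(x)\}.$$

Call a nonempty set $A$ *small* if $\operatorname{diam}A\le L_A:=\inf_AL$. On a small set we have $L_A\le L\le2L_A$.

For a small set, apply Lemmas 3 and 6 with $\delta=\epsilon^2L_A$, and use (10). The weight $\langle1_{T\subset A}\varphi_T(x)\rangle_\ell$ lies in $[0,1]$, and it equals $\kappa$ on $A\setminus Z(A)$. Since $|e|\lesssim\omega$, we obtain

$$\mathcal E(A)\ge\int_A\big(e(\rho)-C_1R\big)-C_1\int_{Z(A)}\omega(\rho). \tag{B.1}$$

We reach larger sets by induction on the scale. For $j\in\mathbb Z$, put

$$v_j(x)=\big(\rho(x)+\epsilon L(x)\,\omega(\rho(x))\big)\sum_{i\le j,\ 2^{i+1}>L(x)}2^{-i}.$$

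The sum is at most $4/L(x)$, and $\rho/L=\epsilon^2\rho\rho_*^{1/3}$. Hence $v_j\lesssim R$, uniformly in $j$.

We claim that for a suitable constant $C_2$, every Borel set with $\operatorname{diam}A\le2^j$ satisfies

$$\mathcal E(A)\ge\int_A\big(e(\rho)-C_1R-C_2v_j\big)-C_1\int_{Z(A)}\omega(\rho). \tag{B.2}$$

For small sets this follows from (B.1). In particular it holds for all $j$ with $2^j\le\inf L$.

Assume (B.2) for $j-1$, and let $A$ be a nonempty set of diameter at most $2^j$ which is not small. Then $L_A<2^j$, so $L<2^{j+1}$ on $A$. Therefore

$$v_j-v_{j-1}=2^{-j}\big(\rho+\epsilon L\,\omega(\rho)\big)\quad\text{on }A.$$

Apply (A.6) to $\mathcal E$ with $r=2^{j-2}$. Each set $A\cap T$ has diameter at most $2^{j-1}$, so the induction hypothesis applies to it. We have $Z(A\cap T)\subset Z(A)\cup Z(T)$, and

$$\langle1_{Z(T)}(x)\rangle_r\lesssim\min\{1,\epsilon L(x)/r\}. \tag{B.3}$$

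The additional error is thus at most $C\int_A(v_j-v_{j-1})$, where $C$ does not depend on $C_2$. Choosing $C_2\ge C$ proves (B.2).

Finally, apply (A.6) to $\mathcal E(\mathbb R^3)$ with $r=2^{j-1}$, and use (B.2) on each tile. By (B.3),

$$\mathcal E(\mathbb R^3)\ge\int e(\rho)-C\int R-C2^{-j}N-C\int\omega(\rho)\min\{1,2^{-j}\epsilon L\}.$$

The last two terms tend to zero as $j\to\infty$. Taking the infimum over states gives $E(\rho)\ge\int e(\rho)-C\int R$. By Lemma 1, this is the lower bound in Theorem 1.

### B.2. The upper bound

Choose a finite family $\mathcal Q$ of good bandwidth cubes such that the remaining good cubes carry at most $\epsilon\int\omega(\rho)$ of the integral of $\omega(\rho)$. Let $U=\mathbb R^3\setminus\bigcup_{Q\in\mathcal Q}Q''$.

Apply Lemma 4 to $\mathcal Q$ with $\delta_Q=\epsilon^2L_Q$, and then Lemma 6 to each tile. Using (10), we obtain

$$E(\rho)\le\int p\,e(\rho)+C\int R+C\int_U\omega(\rho),\qquad p(x)=\sum_{Q\in\mathcal Q}\big\langle1_{T\subset Q'}\varphi_T(x)\big\rangle_{\ell_Q}.$$

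Here $0\le p\le1$, and $p=\kappa$ outside $U$. Since $|e|\lesssim\omega$, it follows that

$$E(\rho)-\int e(\rho)\lesssim\int R+\int_U\omega(\rho).$$

The set $U$ consists of the bad cubes, the good cubes outside $\mathcal Q$, and the frames $Q\setminus Q''$ with $Q\in\mathcal Q$. The bad cubes are controlled by Lemma 1, and the omitted good cubes by the choice of $\mathcal Q$. A frame has volume $O(\epsilon|Q|)$, and $\rho_*$ varies by a bounded factor on $Q$. Therefore

$$\int_{Q\setminus Q''}\omega(\rho)\lesssim\epsilon\int_Q\omega(\rho_*)+\int_Q\omega(\rho)1_{\{\rho>K\rho_*\}}\le\int_QR .$$

Summing over $Q$ and applying Lemma 1, we find

$$E(\rho)-\int e(\rho)\lesssim\epsilon\int\omega(\rho)+\epsilon^{-4}W+\epsilon^{-5}G .$$

This is the upper bound, and Theorem 1 is proved. ∎
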